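# EULER OBSTRUCTION OF FUNCTIONS IN POSITIVE CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasselet, Massey, Parameswaran and Seade expressed the Euler obstruction of a function with an isolated singularity on a complex variety through the Euler characteristics of the strata of its Milnor fibre. We extend their formula to arbitrarily singular varieties over an algebraically closed field of any characteristic $p>0$. With integer weights the formula is false there, even when Swan conductors are counted. It becomes true when each weight is replaced by a suitable virtual local system of that rank. The main step is an explicit complex, made of two Artin–Schreier sheaves, whose characteristic cycle is, up to sign, exactly the conormal cycle of the variety. The same construction gives a formula for non-isolated singularities.

## 0. INTRODUCTION.

Our starting point is Theorem 3.1 of [BMPS]. Let $X\subset U\subset\mathbb C^N$ be equidimensional of dimension $d$, with a Whitney stratification $\{V_i\}$, and let $f$ have an isolated singularity at $0\in X$. Then
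$$Eu_X(0)=\sum_i\chi\big(V_i\cap\mathbb B_\varepsilon\cap f^{-1}(t_0)\big)\,Eu_X(V_i)+Eu_{f,X}(0).\tag{0.1}$$
For a general linear form this is the formula of [BLS], and for smooth $X$ it is Milnor's formula.

The invariant $Eu_{f,X}(0)$ has since been described by Morse points [STV], by characteristic complexes [Ma] and by a homological index [Za1]. There are versions for several functions [DG], [Za2], and relative Euler obstructions for maps without blow-up are studied in [Li]. All of this takes place over $\mathbb C$. In characteristic $p$, the case of smooth $X$ is Deligne's formula [De], in which a Swan conductor is added to the Euler characteristic of the Milnor fibre. Our aim is to treat singular $X$ in characteristic $p$.

In section 2 we show that the Swan conductor is no longer a sufficient correction: for a certain surface in $\mathbb A^3$, no choice of strata and integer weights makes (0.1) true. The reason lies in the characteristic cycles of Beilinson and Saito [Be], [Sa1]. The conormal variety $T^*_XU$ always occurs in the cycle of the constant sheaf on $X$, and the problem is to cancel every other component. Over $\mathbb C$ those components are conormal to smaller strata, and an induction removes them ([BMPS], Lemma 5.1). In characteristic $p$ they need not even be Lagrangian.

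In section 3 we obtain the formula (Theorem 3.1)
$$Eu_X(x)=\sum_i\chi_{f,x}(V_i;\mathcal E_i)+Eu_{f,X}(x).\tag{0.2}$$
Here $\mathcal E_i$ is a virtual local system of rank $Eu_X(V_i)$, independent of $f$ and $x$. The term $\chi_{f,x}(V_i;\mathcal E_i)$ is the Euler characteristic, Swan conductor included, of the part of the Milnor fibre in $V_i$, with coefficients in $\mathcal E_i$. Over $\mathbb C$ such a term depends only on the rank, and (0.2) reads as (0.1).

The formula comes from an explicit construction. Let $h$ vanish to high order on the singular locus of $X$, let $l$ be a general linear form, and let $m\ge5$ be a multiple of $p$. Write $F_m$ for the Artin–Schreier sheaf of $l/h^m$ on $X$, extended by zero. We prove (Theorem 3.2)
$$2\,CC(F_m)-CC(F_{2m})=(-1)^d\,[T^*_XU].$$
Thus $Eu_{f,X}(x)$ can be read from the nearby cycles of two sheaves of rank one, under the sole hypothesis that it is defined. The coefficients are integers, $p=2$ is allowed, and no resolution of singularities is used.

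Section 4 contains the calculation of $CC(F_m)$. For sheaves on smooth varieties ramified along normal crossing divisors, such calculations are due to Saito ([Sa1], Theorem 7.14) and Yatagawa [Ya]. For exponentially twisted $\mathcal D$-modules see [KT]. We borrow two ideas. One is to dilate the diagonal, as in [AS] and [Sa2]. The other, from [Sa1], is to find multiplicities by continuity of the total dimension.

In section 5 we drop the hypothesis that the singularity is isolated. The same two sheaves then count the critical points that a general linear perturbation of $f$ releases from $x$ (Theorem 5.1).

## 1. NEARBY CYCLES AND CHARACTERISTIC CYCLES.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $U=\mathbb A^N$. Sheaves are constructible étale sheaves over a finite field $\Lambda$ containing a primitive $p$-th root of unity. A *virtual* sheaf or local system is a class in the corresponding Grothendieck group. We write $\operatorname{rk}F(x)$ for the dimension of the stalk, and $\mathcal L(\varphi)$ for the Artin–Schreier sheaf of a function $\varphi$.

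Let $f$ be a function defined near a closed point $x$, and let $\psi_fF$ be the nearby cycles of $f-f(x)$. Put
$$\chi_{f,x}(F)=\sum_j(-1)^j(\dim+\operatorname{Sw})\,H^j(\psi_fF)_x,\qquad D_f(F)(x)=\operatorname{rk}F(x)-\chi_{f,x}(F).$$
The *defect* $D_f(F)(x)$ is minus the total dimension of the vanishing cycles. For a virtual local system $\mathcal E$ on a locally closed $j:V\to U$, we set $\chi_{f,x}(V;\mathcal E)=\chi_{f,x}(j_!\mathcal E)$.

If $\pi$ is proper and $f\pi$ is locally acyclic for $F$ at all but finitely many points of $\pi^{-1}(x)$, proper base change gives
$$D_f(R\pi_*F)(x)=\sum_{w\in\pi^{-1}(x)}D_{f\pi}(F)(w).\tag{1.1}$$

We use the following known results.

**THEOREM 1.1.** *Let $F$ be a sheaf on a smooth variety $M$ of dimension $n$.*

i) ([Be], 1.3 and 1.5) *There is a smallest closed conical set $SS(F)\subset T^*M$ such that every local function whose differential avoids it is locally acyclic for $F$. It has pure dimension $n$.*

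ii) ([Sa1], 5.9 and 5.18) *There is an integral cycle $CC(F)$ supported on $SS(F)$, additive in $F$, such that*
$$D_f(F)(x)=(CC(F)\cdot df)_x$$
*whenever $df$ avoids $SS(F)$ on a punctured neighbourhood of $x$. For a local system of rank one, this number is $(-1)^n$ times the Milnor number* [De].

iii) ([Sa1], 5.11 and 7.6) *Suppose that $F$ is the extension by zero of a rank one local system on the complement of a smooth irreducible divisor $Z$. Suppose that $SS(F)\subset T^*_MM\cup L$, with $L$ a line bundle over $Z$. If a smooth curve $\Gamma$ is transversal to $Z$ at $w$, and $L_w$ does not vanish on $T_w\Gamma$, then*
$$CC(F)=(-1)^n\big([T^*_MM]+(1+\operatorname{Sw}_wF|_\Gamma)[L]\big).$$

Let $\Sigma$ be quasi-finite over $S$. A function on $\Sigma$ is *flat* if it is conserved under specialization. This means that for each geometric point $\sigma$ over $s$, and each generization $t$ of $s$, its value at $\sigma$ is the sum of its values on $\Sigma_{(\sigma)}\times_{S_{(s)}}t$. A flat function that vanishes at the generic points of $\Sigma$ is zero.

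**THEOREM 1.2** ([Sa1], Proposition 2.16). *Let $Y\to S$ be a morphism of varieties, $F$ a sheaf and $f$ a function on $Y$. Let $\Sigma\subset Y$ be closed and quasi-finite over $S$. Assume that $Y\to S$ is locally acyclic for $F$, and that $Y\to\mathbb A^1\times S$ is so outside $\Sigma$. Then the defect, computed on the geometric fibres over $S$, is a constructible and flat function on $\Sigma$.*

The next lemma provides enough functions to determine a characteristic cycle from defects.

**LEMMA 1.3.** *Let $C\subset T^*U$ be closed of dimension at most $N$, and let $(x,\xi)\in T^*U$. There is a polynomial $f$ with $df(x)=\xi$ whose differential meets $C$ at finitely many points.*

**Proof.** Take $x=0$ and $f=\xi+q$, with $q$ in the space $Q$ of sums of a quadratic and a cubic form. For $y\ne0$, the map $q\mapsto dq(y)$ is onto. So the pairs $(y,q)$ with $y\neq0$ and $df(y)\in C$ form a set of dimension at most $\dim Q$. A general $q$ will do. ∎

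## 2. EULER OBSTRUCTIONS IN CHARACTERISTIC $p$.

Let $X\subset U$ be closed, reduced and of pure dimension $d\ge1$. Let $\nu:\tilde X\to X$ be its Nash transform and $\tilde T$ the Nash bundle. We write $T^*_XU$ for the closure of the conormal bundle of $X_{reg}$.

The local Euler obstruction is defined by the formula of Gonzalez-Sprinberg and Verdier ([Fu], Example 4.2.9):
$$Eu_X(x)=\int c(\tilde T)\cap s(\nu^{-1}(x),\tilde X).$$
It equals $1$ on $X_{reg}$ and $0$ outside $X$.

It is a constructible function. Indeed, let $Y\subset X$ be irreducible. The normal cone of $\tilde X\times_XY$ in $\tilde X\times Y$ is flat over a dense open subset of $Y$. Over that subset its fibres are the normal cones of the $\nu^{-1}(y)$, so the intersection number above is constant there.

**DEFINITION 2.1.** Let $f$ be a function on a neighbourhood of $x$ in $U$. Suppose that $df$ avoids $T^*_XU$ on a punctured neighbourhood of $x$. The *Euler obstruction of $f$* is
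$$Eu_{f,X}(x)=(-1)^d\,(T^*_XU\cdot df)_x .$$

Equivalently, it is $(-1)^d$ times the degree of the top Chern class of $\tilde T^*$, localized over $x$ by the section $df$. Over $\mathbb C$ this is the invariant in (0.1), by Corollary 5.4 of [BMPS].

Given a closed conical set $C\supset T^*_XU$ of dimension $N$, we say that $f$ is *$C$-isolated* at $x$ if $df$ avoids $C$ on a punctured neighbourhood of $x$. The hypothesis of (0.1) is of this form, with $C$ the union of the conormal bundles of the strata.

**PROPOSITION 2.2.** *Let $X=\{z_3^p=z_1z_2^{2p}\}\subset\mathbb A^3$. There is no stratification $\{V_i\}$ of $X$, with integer weights $\alpha(V_i)$ and a set $C$ as above, such that*
$$\alpha(x)=\sum_i\chi_{f,x}(V_i;\Lambda)\,\alpha(V_i)+Eu_{f,X}(x)$$
*for all $x\in X$ and all $f$ that are $C$-isolated at $x$.*

**Proof.** The map $\pi(s,t)=(s^p,t,st^2)$ is a finite bijection of $\mathbb A^2$ onto $X$, so $\Lambda_X=\pi_*\Lambda$. One has $T^*_XU=X\times\langle dz_1\rangle$. The covectors killed by $d\pi$ form $T^*_XU\cup C'$, where
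$$C'=\{z_2=z_3=0\}\times\langle dz_1,dz_3\rangle .$$
Hence this union contains $SS(\Lambda_X)$.

Take $f=z_1+z_3+z_1z_2$. Its differential avoids $T^*_XU$ and meets $C'$ transversally, at the origin only. The Milnor number of $f\pi$ there is
$$\dim k[[s,t]]/(t^2,\,2st+s^p)=2p.$$
So $CC(\Lambda_X)=[T^*_XU]+2p[C']$.

By Lemma 1.3, the stated formula would force $\sum\alpha(V_i)\Lambda_{V_i}$ to have characteristic cycle $[T^*_XU]$. This virtual sheaf is a multiple of $\Lambda_X$ plus sheaves on curves and points, and the cycles of the latter are sums of conormal varieties. The multiple must be $1$. Since $C'$ is not a conormal variety, it cannot cancel. ∎

## 3. THE FORMULA.

**THEOREM 3.1.** *There exist a stratification $\{V_i\}$ of $U$ adapted to $X$, virtual local systems $\mathcal E_i$ of rank $Eu_X(V_i)$ on the $V_i$, and a closed conical set $C\supset T^*_XU$ of dimension $N$, with the following property. For every $x\in X$ and every $f$ that is $C$-isolated at $x$,*
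$$Eu_X(x)=\sum_i\chi_{f,x}(V_i;\mathcal E_i)+Eu_{f,X}(x).$$

We deduce this from an explicit statement, which needs some notation.

Let $h_0$ be a function on $X$ that vanishes on the singular locus and does not vanish identically on any component. Put $h=h_0^a$ with $a\ge1$, and let $j$ be the inclusion of $X^\circ=X\setminus\{h=0\}$ in $U$.

Let $\pi:W\to X$ be the normalization of $\tilde X$, let $T$ be the pull-back of $\tilde T$, and let $Z\subset W$ be the divisor of $h$. The annihilator $T^\perp\subset\pi^*T^*U$ has rank $N-d$. The proper map $\bar\pi:\pi^*T^*U\to T^*U$ sends it birationally onto $T^*_XU$.

A linear form $l$ is *transversal* if $dl$ is non-zero on $T_w$ for every $w\in Z$. General forms are transversal, because $\dim T^\perp|_Z\le N-1$. From now on, **$m$ denotes a multiple of $p$ with $m\ge5$.** Set
$$F_m=j_!\,\mathcal L(l/h^m),\qquad A=2F_m-F_{2m}.$$
Thus $A$ is the class of the complex $F_m\oplus F_m\oplus F_{2m}[1]$.

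**THEOREM 3.2.** *There is an $a_0$, depending only on $X$ and $h_0$, such that the following hold for all $a\ge a_0$ and all $m$.*

i) *For every transversal $l$ one has $CC(A)=(-1)^d[T^*_XU]$.*

ii) *Let $h(x)=0$, and let $f$ be any function for which $Eu_{f,X}(x)$ is defined. Then for $l$ in a dense open set, depending on $f$,*
$$Eu_{f,X}(x)=\chi_{f,x}(F_{2m})-2\chi_{f,x}(F_m).$$

Both theorems rest on the next lemma. For transversal $l$, let $E\subset\pi^*T^*U|_Z$ consist of the covectors whose restriction to $T$ is a multiple of $dl$. It is a vector bundle of rank $N-d+1$ over the scheme $Z$, so $[E]$ is an $N$-cycle.

**LEMMA 3.3.** *There is an $a_0$ such that, for all $a\ge a_0$, all transversal $l$ and all $m$, one has $SS(F_m)\subset T^*_XU\cup\bar\pi(E)$ and*
$$CC(F_m)=(-1)^d\big([T^*_XU]+m\,\bar\pi_*[E]\big).$$

**Proof of Theorem 3.2** (granting Lemma 3.3). The terms in $\bar\pi_*[E]$ cancel in $CC(A)$, which gives i).

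For ii), consider the pairs $(w,l)$ with $w\in Z$, $df|_{T_w}\neq0$ and $dl|_{T_w}\in k\cdot df|_{T_w}$. They form a set of dimension at most $(d-1)+(N-d+1)=N$. A general $l$ therefore has finitely many such $w$. Hence $df$ avoids $T^*_XU\cup\bar\pi(E)$ on a punctured neighbourhood of $x$. Theorem 1.1 ii) gives $D_f(A)(x)=Eu_{f,X}(x)$, and $\operatorname{rk}A(x)=0$. ∎

**Proof of Theorem 3.1.** We claim that every constructible function supported on a proper closed subset of $U$ is the rank function of a virtual sheaf with zero characteristic cycle.

Let $Y\subsetneq U$ be closed and irreducible. Using a regular system of parameters at its generic point, choose an irreducible closed $Y'\supset Y$ of dimension $\dim Y+1$ that is smooth at this point. Choose a non-zero function $u$ on $Y'$ vanishing on $Y$. Choose a function $v$ on $Y'$, not identically zero on $Y$, that vanishes on the singular locus of $Y'$ and on the other components of $\{u=0\}$.

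Apply Theorem 3.2 i) to $Y'$ twice, with $h_0=v$ and with $h_0=uv$. The difference of the two virtual sheaves has zero characteristic cycle. Its rank is $1$ on $Y\cap\{v\ne0\}$ and $0$ elsewhere. The claim follows by induction on the dimension of the support.

The function $Eu_X-\operatorname{rk}A$ is supported on $X\cap\{h=0\}$. So there is a virtual sheaf $A'$ with
$$\operatorname{rk}A'=Eu_X,\qquad CC(A')=(-1)^d[T^*_XU].$$
Let $C$ be the union of the singular supports of the finitely many sheaves used to write $A'$. Choose $\{V_i\}$, adapted to $X$, so that these sheaves are locally constant on the strata, and put $\mathcal E_i=A'|_{V_i}$. Then $A'$ is the sum of the extensions by zero of the $\mathcal E_i$. The formula is the equality $D_f(A')(x)=Eu_{f,X}(x)$ of Theorem 1.1 ii). ∎

**REMARK 3.4.** The proof shows that in characteristic $p$ the characteristic cycle does not determine the ranks. Prescribing them to be $Eu_X$ is therefore a normalization, and the substance of the result is Theorem 3.2. The normalization may place virtual local systems of rank zero on strata outside $X$, whereas $A$ lives on $X$. We do not know whether one can always have both support in $X$ and ranks $Eu_X$.

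## 4. PROOF OF LEMMA 3.3.

We first work in a local setting. A *chart* $(W,z,h)$ consists of a normal irreducible affine variety $W$ of dimension $n$, a map $z:W\to\mathbb A^n$, and a function $h\ne0$ satisfying two conditions:

- $h$ lies in the zeroth Fitting ideal of $\Omega_{W/\mathbb A^n}$;
- $h$ kills the torsion of $\Omega_W$.

In particular $h\,\Omega_W\subset\sum\mathcal O_W\,dz_i$, and $z$ is étale outside $Z=\{h=0\}$. Conversely, if $z$ is étale outside $\{h_0=0\}$, every high power of $h_0$ defines a chart.

A function $g$ is *admissible* if $dg=\sum g_i\,dz_i$ outside $Z$, with all the $g_i$ regular on $W$. We then put $\nabla g=(g_1,\dots,g_n)$. In a chart, $F_m$ denotes the extension by zero of $\mathcal L(g/h^m)$.

**LEMMA 4.1.** *Let $g,f_1,\dots,f_r$ be admissible. The map $f:W\to\mathbb A^r$ is locally acyclic for $F_m$*

i) *at the points outside $Z$ where $\nabla f_1,\dots,\nabla f_r$ are linearly independent;*

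ii) *at the points of $Z$ where $\nabla g,\nabla f_1,\dots,\nabla f_r$ are linearly independent.*

**Proof.** In case i) the map is smooth and the sheaf is locally constant. For ii), we shrink $W$ so that the $r+1$ vectors are independent everywhere.

*The dilated diagonal.* Let $R=\mathcal O(W)$. In $R\otimes R$, write $c$ for $c\otimes1$ and $c'$ for $1\otimes c$, and let $I$ be the ideal of the diagonal. Let $B\subset R[1/h]\otimes R$ be the $R\otimes R$-algebra generated by $h^{-2}I$ and by
$$u_i=(z_i'-z_i)/h^m .$$
Then $G=\operatorname{Spec}B$ is integral of dimension $2n$. It has two projections $p_1,p_2$ to $W$. Put $G_0=\operatorname{Spec}B/hB$, and let $M$ be the ideal $h^{-2}IB$.

Since $I/I^2=\Omega_W$, we have $hI\subset(z'_1-z_1,\dots,z_n'-z_n)+I^2$. Dividing by $h^3$ gives
$$M\subset h^{m-3}B+hM^2 .$$
Hence $M\subset hB$, and Nakayama's lemma gives $M\subset h^{m-3}B$ near $G_0$. From now on we replace $G$ by a small neighbourhood of $G_0$. Then
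$$I\mathcal O_G\subset h^{m-1}\mathcal O_G .\tag{4.1}$$

Because $M\subset hB$, the $u_i$ generate $B/hB$ over $R/hR$. So $(p_1,u):G\to W\times\mathbb A^n$ is a closed immersion over $Z\times\mathbb A^n$, and is unramified along $G_0$. It is a map between integral varieties of the same dimension, with normal target. It is therefore étale along $G_0$ ([SGA1], I.9.5).

Thus $G_0$ is open and closed in $Z\times\mathbb A^n$. It contains $Z\times\{0\}$, since the diagonal lifts to $\operatorname{Spec}B$. Hence $G_0=Z\times\mathbb A^n$.

By (4.1), $h'/h\in1+h^{m-2}\mathcal O_G$, so we may assume that $h'/h$ is a unit. Moreover $p_1=p_2$ on $G_0$. The argument just given shows that $(p_2,u)$ is also étale along $G_0$.

*Differences of functions.* Let $c$ be admissible. The form $dc-\sum c_i\,dz_i$ is torsion, so
$$h\Big(c'-c-\sum c_i(z'_i-z_i)\Big)\in I^2.$$
By (4.1), $(c'-c)/h^m$ is regular on $G$, and its restriction to $G_0$ is $\nabla c\cdot u$.

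Since $p$ divides $m$, we have $(h/h')^m\in1+h^{p(m-2)}\mathcal O_G$. Since $m\ge5$, we have $p(m-2)\ge m+1$. Therefore
$$\delta=\frac{g'}{h'^m}-\frac g{h^m}=\frac{g'-g}{h^m}+g'\,\frac{(h/h')^m-1}{h^m}$$
is regular on $G$, and its restriction to $G_0$ is $\nabla g\cdot u$.

*Acyclicity.* Let $G_f\subset G$ be defined by the $r$ equations $(f'_j-f_j)/h^m=0$. On the fibres of $G_0\to Z$ they are independent linear forms. So both projections $G_f\to W$ are smooth along $G_f\cap G_0$. On $G_f$ we have
$$fp_1=fp_2,\qquad p_2^*F_m\simeq p_1^*F_m\otimes\mathcal L(\delta).$$

Let $w$ be a geometric point of $Z$, and let $t$ be a generization of $f(w)$. Put
$$H^j=H^j\big(W_{(w)}\times_{\mathbb A^r_{(f(w))}}t,\;F_m\big).$$
These groups are the stalks of the direct image from the fibre over $t$. That direct image commutes with smooth pull-back and with tensoring by the local system $\mathcal L(\delta)$.

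Both projections contract the linear space
$$K=\{u:\nabla f_j(w)\cdot u=0\text{ for all }j\}$$
to $w$. We obtain an isomorphism of sheaves on $K$,
$$H^j\simeq H^j\otimes\mathcal L(\nabla g(w)\cdot u),$$
in which $H^j$ is regarded as a constant sheaf. The linear form $\nabla g(w)\cdot u$ is non-zero on $K$, so the right side has no non-zero global section. Hence $H^j=0$ for all $j$. As the stalk of $F_m$ at $w$ is also zero, this is local acyclicity. ∎

We now compute the defect at an isolated point where condition ii) fails.

**PROPOSITION 4.2.** *Let $(W,z,h)$ be a chart of dimension $d$. Let $f,g$ be admissible, with $\nabla f$ and $\nabla g$ non-zero at a closed point $w$. Suppose that $w$ is an isolated point of the scheme*
$$\Sigma=\{h=0,\ \nabla f\wedge\nabla g=0\}.$$

i) *If $W$ and $Z_{red}$ are smooth at $w$, then $D_f(F_m)(w)=(-1)^dm\mu$, where $\mu$ is the length of $\Sigma$ at $w$.*

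ii) *In all cases, $D_f(F_m)(w)/m$ is independent of $m$.*

**Proof.** We shall let $z,h,f,g$ depend on a point $s$ of an affine space $S$, in such a way that $(W\times S,(z,s),h)$ is a chart in which $f$ and $g$ are admissible. The symbol $\nabla$ will refer to the first $d$ components.

In such a family, remove the zeros of $\nabla f$ and of $\nabla g$, and define $\Sigma$ by the same equations. Remove also the points where $\Sigma\to S$ is not quasi-finite. By Lemma 4.1, the map $s$ is locally acyclic, and $(f,s)$ is locally acyclic outside $\Sigma$. By Theorem 1.2, the defect is constructible and flat on $\Sigma$.

If $W$ is smooth, $\Sigma$ is locally defined by $d$ equations, so it is flat over $S$. Then $\mu$ is a flat function too, and so is the error
$$\epsilon=D_f(F_m)-(-1)^dm\mu .$$
Consequently:

$(*)$ *The error at a point of $\Sigma$ is a combination, with positive coefficients, of its generic values on the components through that point.*

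*Step 1. The error vanishes if $z$ is étale at $w$ and $dh(w)\ne0$.*

Near $w$ every function is admissible. By Lemma 4.1, $SS(F_m)$ lies in the union of the zero section and the line bundle $L$ spanned by $dg$ over $Z$. Take a smooth curve through $w$ on which $dh$ and $dg$ are non-zero at $w$.

On this curve, $(g-g(w))/h^m$ has a pole of order $m-1$, which is prime to $p$. The term $g(w)/h^m$ is Artin–Schreier equivalent to a function with a pole of order at most $m/p<m-1$. So the Swan conductor is $m-1$. By Theorem 1.1 iii), the coefficient of $L$ is $(-1)^dm$. Since $(L\cdot df)_w=\mu$, we get $\epsilon=0$.

*Step 2. A ramified model.*

Let $t,y_2,\dots,y_d$ be coordinates on $\mathbb A^d$, and let $e\geq2$ be prime to $p$. Take
$$z=(t^e,y_2,\dots,y_d),\qquad h=f=z_1,\qquad g=z_1+\sum_{i\ge2}z_iy_i^p .$$
These data are pulled back by $z$ from data covered by Step 1, with sheaf $F'_m$. We have $z_*F_m=F'_m\otimes f^*\mathcal K$, where $\mathcal K$ is tame of generic rank $e$. So the defect at the origin is multiplied by $e$. The length $\mu$ is also multiplied by $e$, and again $\epsilon=0$.

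*Step 3. Arbitrary $z$ and $h$, special $f$ and $g$.*

In the situation of i), shrink $W$ and choose étale coordinates $t,y_2,\dots,y_d$ centred at $w$. We arrange that $Z_{red}=\{t=0\}$, and that this divisor and the curve $\Gamma=\{y_2=\dots=y_d=0\}$ are irreducible. Write $J(\cdot)$ for the Jacobian determinant in these coordinates. By the definition of a chart, $h=J(z)h_1$ with $h_1$ regular. We show that $\epsilon=0$ at $w$ for the pair
$$f_0=z_1,\qquad g_0=z_1+\sum_{i\ge2}z_iy_i^p .$$

Let $V$ be the span of $1,t,t^e,h_1$, the $y_i$ and the $z_i$. To $(\zeta,\eta)\in S=V^d\times V$ attach the data
$$\zeta,\qquad h=J(\zeta)\,\eta,\qquad f=\zeta_1,\qquad g=\zeta_1+\sum_{i\ge2}\zeta_iy_i^p .$$
This is a family of the kind described above, with $\nabla f=(1,0,\dots,0)$ and $\nabla g=(1,y_2^p,\dots,y_d^p)$.

The set $\Sigma$ is open in the union of the two hypersurfaces $\{\eta=0\}$ and $\{J(\zeta)=0\}$ of $\Gamma\times S$. Both are irreducible, because $V$ surjects onto the $1$-jets at every point and the generic determinant is irreducible.

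At a general point of the first hypersurface Step 1 applies, so the generic error there is zero. The point $w$, with parameters $\zeta=(t^e,y_2,\dots,y_d)$ and $\eta=t/e$, lies on the second. It has error zero by Step 2. By $(*)$, the generic error on the second hypersurface vanishes as well.

So $\epsilon=0$ on all of $\Sigma$. In particular this holds at $w$ with parameters $(z,h_1)$.

*Step 4. Proof of* i).

Keep $z$ and $h$ fixed. Let $V'$ be the span of $f$, $g$, $g_0$ and the $z_i$, and let the pair of functions run over $S=V'\times V'$. The gradient maps $V'$ onto $k^d$ at every point, and the pairs of non-zero proportional vectors form an irreducible variety. Hence $\Sigma$ is irreducible. It contains the point $(w;f_0,g_0)$, where $\epsilon=0$. By $(*)$, $\epsilon=0$ everywhere.

*Step 5. Proof of* ii).

Use the family of Step 4 on the given normal $W$, with $V'$ spanned by $f$, $g$ and the $z_i$. Each component of $\Sigma$ dominates a component of $Z$. Since $W$ is normal, its general point lies over a smooth point of both $W$ and $Z_{red}$. For two exponents $m$ and $m'$, the flat function
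$$D_f(F_m)/m-D_f(F_{m'})/m'$$
therefore vanishes generically, by i). So it is zero. ∎

**Proof of Lemma 3.3.** We return to the notation of section 3. Cover $W$ by finitely many irreducible affine open sets, on each of which the differentials of $d$ ambient coordinates $z$ form a basis of $T^*$. The map $z$ is étale outside $Z$. Choose $a_0$ so that $h=h_0^a$ makes all these sets charts for $a\ge a_0$. Every function coming from $U$ is then admissible, and its gradient is its differential restricted to $T$.

The sheaf $F_m$ on $U$ is the direct image of the corresponding sheaf on $W$. By Lemma 4.1 and properness, a function whose differential avoids
$$C=\bar\pi(T^\perp\cup E)$$
is locally acyclic for $F_m$. So $SS(F_m)\subset C$.

Let $C_1$ be an $N$-dimensional component of $C$. The set $T^\perp|_Z$ has dimension less than $N$. So does the part of $E$ over the singular points of $W$ or of $Z_{red}$. Hence a general point $(x,\xi)$ of $C_1$ lies on no other component and has finitely many preimages $(w,\xi)$ in $T^\perp\cup E$. Each is of one of two kinds:

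a) $w\notin Z$ and $\xi\in T^\perp_w$;

b) $w$ is a smooth point of $W$ and of $Z_{red}$, and $\xi\in E_w\setminus T^\perp_w$.

Choose $f$ by Lemma 1.3. At a point of kind a), the defect is $(-1)^d(T^\perp\cdot df)_w$ by Deligne's formula. At a point of kind b), it is $(-1)^dm(E\cdot df)_w$ by Proposition 4.2 i). Here the intersection number equals the length $\mu$, because $E$ is Cohen–Macaulay at that point.

Summing by (1.1), and using the projection formula, we find
$$(CC(F_m)\cdot df)_x=(-1)^d\big(\bar\pi_*([T^\perp]+m[E])\cdot df\big)_x .$$
Only $C_1$ contributes to either side, and $(C_1\cdot df)_x>0$. So the two cycles have the same coefficient along $C_1$. ∎

## 5. NON-ISOLATED SINGULARITIES.

Let $f$ now be a function near $x\in X$ whose critical locus on $X_{reg}$ is nowhere dense, of any dimension. Let $l$ be a general linear form. Consider the critical points of $f+sl$ on $X_{reg}$, over an algebraic closure of $k((s))$, that specialize to $x$. We denote by $n_l(f,x)$ their number, each being counted with its Milnor number.

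If $Eu_{f,X}(x)$ is defined, conservation of intersection numbers gives
$$Eu_{f,X}(x)=(-1)^dn_l(f,x),$$
as was shown over $\mathbb C$ in [STV]. For non-isolated complex singularities, the number $n_l(f,x)$ is studied in [MRW].

We take $h_0$ as in section 3, and require in addition that it vanish at $x$ and on the critical locus of $f|_{X_{reg}}$.

**THEOREM 5.1.** *For general $l$, for all $a$ large enough in terms of $f$, $h_0$ and $l$, and for all $m$,*
$$(-1)^d\,n_l(f,x)=\chi_{f,x}(F_{2m})-2\chi_{f,x}(F_m).$$

**Proof.** Replace $W$ by the normalized blow-up of the zero scheme of the section $df$ of $T^*$. It is still isomorphic to $X$ over $X^\circ$. Locally $df=\gamma\theta$, where $\theta$ is a nowhere zero section of $T^*$ and $\gamma$ is a function invertible outside $Z$. The dimension counts of section 3 show that a general $l$ has three properties:

- $dl$ is nowhere zero on $T|_Z$;
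- the set $P=\{\theta\wedge dl=0\}$ meets $Z$ in finitely many points;
- $df+s\,dl$ is nowhere zero on $T|_Z$, for all but finitely many $s$.

By the last one, the points counted by $n_l(f,x)$ lie in $X^\circ$.

Shrink $X$ around $x$ so that $dl$ is nowhere zero on $T$. Cover $W$ by finitely many affine open sets on which $dl,dz_2,\dots,dz_d$ is a basis of $T^*$, the $z_i$ being ambient coordinates. Write
$$\theta=\theta_1\,dl+\sum_{i\ge2}y_i\,dz_i .$$
Let $b$ be a power of $h_0$ for which all the functions $\beta=b^p/\gamma$ are regular. The ideals $(\beta,y_2,\dots,y_d)$ glue, and are trivial outside $Z$. Let $W'$ be their normalized blow-up, and keep the name $Z$ for $\{h=0\}\subset W'$.

The variety $W'$ is covered by affine open sets of two kinds.

a) Some $y_j$ generates the ideal. We take as coordinates $l$, $f$ and the $z_i$ with $i\ge2$, $i\ne j$.

b) The function $\beta$ generates the ideal. We take as coordinates $l,b^pz_2,\dots,b^pz_d$. With $u_i=y_i/\beta$, we have
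$$\nabla l=(1,0,\dots,0),\qquad\nabla(f+sl)=(s+\gamma\theta_1,\,u_2,\dots,u_d).$$

In both cases the coordinates are étale outside $Z$. For large $a$ they therefore define charts, in which $l$ and $f$ are admissible.

Let $P'$ be the complement of the open sets of kind a). It is given by $u_2=\dots=u_d=0$ and is finite over $P$. So $P'\cap Z$ is finite. The function $\theta_1$ has no zero on $P'$. Put
$$\Sigma=\{(w,s)\in P'\times\mathbb A^1:\ h\cdot(s+\gamma\theta_1)=0\}.$$
Its fibre over $s=0$ is $P'\cap Z$, so $\Sigma\to\mathbb A^1$ is quasi-finite near that fibre. In particular $n_l(f,x)$ is finite.

By Lemma 4.1, the map $s$ on $W'\times\mathbb A^1$ is locally acyclic for $F_m$ and $F_{2m}$, and $(f+sl,s)$ is so outside $\Sigma$. By Theorem 1.2, the defect of $A=2F_m-F_{2m}$ is flat on $\Sigma$ near the fibre over $0$.

Let $w\in P'\cap Z$ lie over $x$. The points of the geometric generic fibre of $\Sigma$ that specialize to $(w,0)$ are $w$ itself and certain critical points of $f+sl$ on $X^\circ$.

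For general $s$, the gradient of $f+sl$ is non-zero at $w$. Proposition 4.2 ii) then gives $D_{f+sl}(A)(w)=0$. Each of the critical points contributes $(-1)^d$ times its Milnor number, since $A$ is a virtual local system of rank one on $X^\circ$.

By properness, every critical point that specializes to $x$ specializes to exactly one such $w$. Summing over $w$ by (1.1) gives $D_f(A)(x)=(-1)^dn_l(f,x)$. Since $\operatorname{rk}A(x)=0$, this is the stated formula. ∎

**REMARK 5.2.** Over $\mathbb C$, the defect at a non-isolated singularity depends only on the characteristic cycle. For a characteristic complex it is the alternating sum of all the Lê–Vogel numbers ([BMPS], Theorem 6.2), whereas Theorem 5.1 retains only the zero-dimensional term.

In characteristic $p$ this defect depends on the complex itself. For example, take $X=\mathbb A^2$, $f=z_1^2$ and $p\neq2$. The constant sheaf has defect $-1$ at the origin. The virtual sheaf $A$ has the same characteristic cycle, and has defect $0$ by Theorem 5.1.
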